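\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{co}{Corollary}[section]

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Bal}{\operatorname{Bal}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\n}{{\bf n}}
\newcommand{\wD}{\widetilde{\Delta}}
\newcommand{\gr}{\mathfrak{g}}

\begin{document}

\begin{center}
{\bf RATIO ASYMPTOTICS FOR NIKISHIN SYSTEMS\\ AWAY FROM THE DIAGONAL}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Rakhmanov--Denisov theorem for the multiple orthogonal polynomials of a Nikishin system is known when the components of the multi-indices stay at bounded distance from each other. For the same class of measures, we treat sequences of multi-indices with an arbitrary limiting direction. The ratios converge if the contact sets of a vector equilibrium problem are intervals, and they diverge along some sequence if one of its supports is disconnected. Convergence always holds in an open cone around the diagonal. For two measures supported on intervals it holds in every direction, and for three measures it may fail.
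\end{abstract}

\section{Introduction}

Rakhmanov's theorem \cite{Rak1}, \cite{Rak3} concerns the monic orthogonal polynomials $Q_n$ of a measure on $[-1,1]$ whose derivative is positive almost everywhere. It states that
\[
\lim_{n\to\infty}\frac{Q_{n+1}(z)}{Q_n(z)}=\frac{z+\sqrt{z^2-1}}{2},\qquad \K\subset\C\setminus[-1,1].
\]
Here and below, $\K\subset D$ after a limit indicates uniform convergence on the compact subsets of $D$. Denisov \cite{Den} showed that isolated mass points may be allowed outside the interval.

Aptekarev, L\'opez Lagomasino and Rocha \cite{ALR} carried Rakhmanov's theorem over to Nikishin systems. L\'opez Garc\'ia and L\'opez Lagomasino \cite{LL} admitted Denisov's measures and more orderings of the components of the multi-index. Mixed type polynomials were covered in \cite{FLLS}, and Fidalgo and L\'opez Lagomasino \cite[Theorem 1.6]{FL} allowed every ordering. In all these results the multi-indices satisfy
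\begin{equation}\label{bounded}
\max_k n_k-\min_k n_k=\mathcal O(1).
\end{equation}
The restriction comes from the theorems on varying measures used in the proofs (see \cite{BCL}). In those theorems the polynomial of degree $N$ is orthogonal with respect to a measure divided by a polynomial of degree at most $2N+\mathcal O(1)$.

Without (\ref{bounded}), logarithmic asymptotics is available \cite{GRS}, \cite{FL}, but the finer results that we know of ask much more from the measures. Strong asymptotics along rays of rational slope was found in \cite{LV} for two generating measures with analytic Jacobi type weights. Conditions of Szeg\H{o} type are imposed in \cite{ADY} for Angelesco systems and in \cite{DY} for varying weights. Our aim is to remove (\ref{bounded}) for the measures considered in \cite{LL}.

Let $\sigma_1,\ldots,\sigma_m$ be finite Borel measures of constant sign with compact support in $\R$. The convex hull of $\supp\sigma_k$ is denoted by $\Delta_k$, and we suppose that $\Delta_k\cap\Delta_{k+1}=\emptyset$. Write
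\[
\widehat s(z)=\int\frac{ds(x)}{z-x},\qquad d\langle\sigma,s\rangle=\widehat s\,d\sigma .
\]
The {\em Nikishin system} $\mathcal N(\sigma_1,\ldots,\sigma_m)$, introduced in \cite{Nik}, consists of the measures $s_1=\sigma_1$ and $s_k=\langle\sigma_1,\ldots,\sigma_k\rangle=\langle\sigma_1,\langle\sigma_2,\ldots,\sigma_k\rangle\rangle$, $2\le k\le m$. We say that it is of {\em Denisov type} if, for each $k$,
\[
\supp\sigma_k=\wD_k\cup e_k,
\]
where $\wD_k$ is a nondegenerate compact interval, $|\sigma_k'|>0$ a.e. on $\wD_k$, and $e_k\subset\R\setminus\wD_k$ can only accumulate at points of $\wD_k$. The signs play no role, and we take all the $\sigma_k$ positive.

For $\n=(n_1,\ldots,n_m)\in\mathbb Z_+^m$ put $|\n|=n_1+\cdots+n_m$. By \cite[Theorem 1.2]{FL}, there is a unique monic polynomial $Q_\n$ of degree $|\n|$ such that
\[
\int x^\nu Q_\n(x)\,ds_k(x)=0,\qquad 0\le\nu<n_k,\quad k=1,\ldots,m.
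\]
Adding $1$ to the $l$th component of $\n$ gives the multi-index $\n_l$. Let $\tau_\n$ be the permutation $\tau$ for which $n_{\tau(1)}\ge\cdots\ge n_{\tau(m)}$, equal components being listed from left to right. Set
\[
\Theta=\{\theta\in\R^m:\ \theta_1\ge\cdots\ge\theta_m\ge0,\ \theta_1+\cdots+\theta_m=1\}.
\]
An infinite sequence $\Lambda$ of distinct multi-indices is {\em of type} $(\tau,\theta,l)$ if
\[
\tau_\n=\tau_{\n_l}=\tau\quad(\n\in\Lambda),\qquad \lim_{\n\in\Lambda}\frac{n_{\tau(k)}}{|\n|}=\theta_k\quad(k=1,\ldots,m).
\]
The first requirement is also made in \cite{LL}. If the components of $\theta$ are distinct, it follows from the second for large $|\n|$.

Fix $\theta\in\Theta$. Let $r$ be the number of its positive components and $P_k=\theta_k+\cdots+\theta_m$. Write $U^\mu(z)=-\int\log|z-x|\,d\mu(x)$. There is a unique system of positive measures $\lambda_k$ on $\wD_k$, of mass $P_k$, $k=1,\ldots,r$, such that for some constants $F_k$
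\begin{equation}\label{vector}
W_k:=2U^{\lambda_k}-U^{\lambda_{k-1}}-U^{\lambda_{k+1}}-F_k\quad
\begin{cases}=0&\text{on }E_k:=\supp\lambda_k,\\ \ge0&\text{on }\wD_k,\end{cases}
\end{equation}
where $\lambda_0=\lambda_{r+1}=0$ (see \cite[Chapter 5]{NS} and \cite{GRS}).

To each permutation $\tau$ there corresponds a rearranged system of generating measures $\sigma_k^\tau$, recalled in Lemma \ref{reduction}. It satisfies $\wD_k\subset\supp\sigma_k^\tau\subset\Delta_k$, and it is the original system when $\tau$ is the identity. We define the {\em contact sets}
\[
E_k^*=\{x\in\supp\sigma_k^\tau:\ W_k(x)=0\},\qquad k=1,\ldots,r.
\]
As we shall see, $E_k$ is a finite union of nondegenerate intervals and $E_k^*\setminus E_k$ is finite. Let $d=d(\tau,\theta)$ be the total number of gaps (bounded components of the complement in $\R$) of $E_1^*,\ldots,E_r^*$. Thus $d=0$ means that every $E_k^*$ is an interval, and then $E_k^*=E_k$.

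Let $\mathcal R_\theta$ be the compact Riemann surface with sheets
\[
\mathcal R_k=\overline\C\setminus(E_k\cup E_{k+1}),\qquad k=0,\ldots,r\qquad(E_0=E_{r+1}=\emptyset),
\]
in which $\mathcal R_{k-1}$ and $\mathcal R_k$ are joined crosswise along $E_k$. The point of $\mathcal R_k$ over $z$ is $z^{(k)}$, and $f_k$ is the branch on $\mathcal R_k$ of a function $f$. If $r<m$, let $\xi$ be the endpoint of $\Delta_{r+1}$ nearest to $\Delta_r$. Put
\[
{\bf z}_j=\infty^{(j)}\quad(1\le j\le r),\qquad {\bf z}_j=\xi^{(r)}\quad(r<j\le m).
\]
By the Riemann--Hurwitz formula, $\mathcal R_\theta$ has genus zero exactly when all the $E_k$ are intervals. In that case, $G^{(j)}$ denotes the conformal map of $\mathcal R_\theta$ onto $\overline\C$ determined by
\[
G_0^{(j)}(z)=z+\mathcal O(1),\quad z\to\infty,\qquad\qquad G^{(j)}({\bf z}_j)=0.
\]

\begin{theo}\label{main}
Consider a Nikishin system of Denisov type, a permutation $\tau$, a direction $\theta\in\Theta$, and $l\in\{1,\ldots,m\}$. If $r<m$, assume that $e_{r+1}=\emptyset$.
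\begin{itemize}
\item[(a)] If $d=0$, then for every sequence $\Lambda$ of type $(\tau,\theta,l)$
\begin{equation}\label{ratio}
\lim_{\n\in\Lambda}\frac{Q_{\n_l}(z)}{Q_\n(z)}=G_0^{(\tau^{-1}(l))}(z),\qquad\K\subset\C\setminus\supp\sigma_1 .
\end{equation}
\item[(b)] If some $E_k$ is not an interval, there is a sequence of type $(\tau,\theta,l)$ along which $Q_{\n_l}/Q_\n$ does not converge in $\C\setminus\Delta_1$.
\item[(c)] For any value of $d$, every sequence of type $(\tau,\theta,l)$ has a subsequence along which $Q_{\n_l}/Q_\n\to f_0$, $\K\subset\C\setminus\supp\sigma_1$. Here $f$ is a meromorphic function on $\mathcal R_\theta$ of degree at most $d+1$, with a simple pole at $\infty^{(0)}$ and a zero at ${\bf z}_{\tau^{-1}(l)}$.
\end{itemize}
\end{theo}

The next result tells when each case occurs. Let $\theta^\circ=(1/m,\ldots,1/m)$.

\begin{theo}\label{geometry}
Consider a Nikishin system of Denisov type and a permutation $\tau$.
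\begin{itemize}
\item[(a)] There is $\varepsilon_0\in(0,1/m)$, depending only on the intervals $\Delta_k$ and $\wD_k$, such that $E_k^*=E_k=\wD_k$, $k=1,\ldots,m$, whenever $\theta_1-\theta_m<\varepsilon_0$.
\item[(b)] Suppose that $\Delta_{k-1}$ and $\Delta_{k+1}$ lie on the same side of $\Delta_k$ for $2\le k\le m-1$, which is no restriction if $m=2$. Then all the $E_k$ are intervals for every $\theta\in\Theta$. If also $e_2=\cdots=e_m=\emptyset$, then $d=0$ for every $\theta\in\Theta$.
\item[(c)] On any segment of $\Theta$ that starts at $\theta^\circ$, there are at most countably many $\theta$ for which all the $E_k$ are intervals and yet $d>0$.
\item[(d)] If $m=3$, $\wD_1=[-1.02,-1.01]$, $\wD_2=[-1,1]$, $\wD_3=[1.01,1.02]$, and $\theta=(\frac12,\frac14,\frac14)$, then $E_2$ is not an interval.
\end{itemize}
\end{theo}

In particular, for $m=2$ and $e_2=\emptyset$, formula (\ref{ratio}) holds in every direction, including those of the coordinate axes. For $m=3$ convergence can fail even if the $\sigma_k$ are Lebesgue measures. In general, apart from countably many directions on each segment from $\theta^\circ$, the ratios in Theorem \ref{main} converge along all sequences of type $(\tau,\theta,l)$ if and only if $\mathcal R_\theta$ has genus zero. For the exceptional directions we only obtain Theorem \ref{main}(c).

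Condition (\ref{bounded}) forces $\theta=\theta^\circ$. The main theorem of \cite{LL} and the type II case of \cite[Theorem 1.6]{FL} therefore correspond to a single direction. Their conclusion persists, with the same limit, in a whole cone. Let ${\bf 1}=(1,\ldots,1)$.

\begin{co}\label{cone}
For a Nikishin system of Denisov type, let $G^{(1)},\ldots,G^{(m)}$ be the maps of the surface glued along $\wD_1,\ldots,\wD_m$. Let $\Lambda$ be a sequence of distinct multi-indices with
\[
\limsup_{\n\in\Lambda}\frac{\max_kn_k-\min_kn_k}{|\n|}<\varepsilon_0 .
\]
Then $Q_{\n+{\bf 1}}/Q_\n\to\prod_{j=1}^mG_0^{(j)}$, $\K\subset\C\setminus\supp\sigma_1$. If $\tau_\n=\tau_{\n_l}=\tau$ on $\Lambda$, then $(\ref{ratio})$ holds as well.
\end{co}

Section 2 collects the known algebraic facts that we need. Section 3 contains the main tool, a theorem of Rakhmanov--Denisov type for varying weights with an arbitrary analytic external field. Theorem \ref{geometry} is proved in Section 4. In Section 5 we glue the limits of the ratios of the second type functions into one function on $\mathcal R_\theta$. This gives Theorem \ref{main}, together with ratio asymptotics for those functions.

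\section{{\large Decreasing multi-indices and functions of second type}}

We call $\n$ {\em decreasing} if $n_1\ge\cdots\ge n_m$. The following result of Fidalgo and L\'opez Lagomasino reduces the problem to such multi-indices.

\begin{lem}\label{reduction}
Given a Nikishin system of Denisov type and a permutation $\tau$, there is a system $\mathcal N(\sigma_1^\tau,\ldots,\sigma_m^\tau)$ of Denisov type, with the same intervals $\wD_k$, with $\supp\sigma_k^\tau\subset\Delta_k$ and $\supp\sigma_1^\tau=\supp\sigma_1$, which has the following property. If $\tau_\n=\tau$, then $Q_\n$ is the multiple orthogonal polynomial of the new system for the multi-index $(n_{\tau(1)},\ldots,n_{\tau(m)})$.
\end{lem}

This is \cite[Theorems 1.3 and 1.4]{FL}, in the form used there to derive Theorem 1.6. The construction depends on $\n$ only through the order of its components. It multiplies measures by analytic functions without zeros on $\Delta_k$, and passes from a measure $s$ to the measure which represents $1/\widehat s$ up to a linear term. Both operations preserve the Denisov type.

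For decreasing $\n$, put $N_{\n,k}=n_k+\cdots+n_m$ and define the functions of second type
\[
\Psi_{\n,0}=Q_\n,\qquad\Psi_{\n,k}(z)=\int\frac{\Psi_{\n,k-1}(x)}{z-x}\,d\sigma_k(x),\quad k=1,\ldots,m.
\]
Let $\Delta_0=\Delta_{m+1}=\emptyset$. The next lemma goes back to \cite{GRS} and \cite{ALR}. A proof of all its parts is given in \cite[Lemma 3.2 and the formulas following it]{LL}.

\begin{lem}\label{algebra}
Let $\n$ be decreasing and $1\le k\le m$.
\begin{itemize}
\item[(i)] $\Psi_{\n,k-1}$ has exactly $N_{\n,k}$ zeros in $\C\setminus\Delta_{k-1}$. They are simple and belong to $\Delta_k$. We denote by $Q_{\n,k}$ the monic polynomial with these zeros, and set $Q_{\n,0}=Q_{\n,m+1}=1$.
\item[(ii)] Let $w_{\n,k}=\Psi_{\n,k-1}/(Q_{\n,k}Q_{\n,k+1})$. Then $Q_{\n,k}$ is the monic orthogonal polynomial of degree $N_{\n,k}$ for $w_{\n,k}\,d\sigma_k$, and
\begin{equation}\label{second}
\Psi_{\n,k}(z)=Q_{\n,k+1}(z)\int\frac{Q_{\n,k}(x)w_{\n,k}(x)}{z-x}\,d\sigma_k(x).
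\end{equation}
\item[(iii)] If $\n_l$ is also decreasing, the zeros of $Q_{\n,k}$ and $Q_{\n_l,k}$ interlace.
\end{itemize}
\end{lem}

Set $\gamma_{\n,0}=1$, $g_{\n,0}=1$, and, for $k\ge1$,
\[
\gamma_{\n,k}=\int Q_{\n,k}^2w_{\n,k}\,d\sigma_k,\qquad
g_{\n,k}(z)=\frac1{\gamma_{\n,k}}\int\frac{Q_{\n,k}^2(x)w_{\n,k}(x)}{z-x}\,d\sigma_k(x).
\]
From (\ref{second}) and orthogonality,
\begin{equation}\label{factor}
\Psi_{\n,k}=\gamma_{\n,k}\,g_{\n,k}\frac{Q_{\n,k+1}}{Q_{\n,k}},\qquad
w_{\n,k}=\frac{\gamma_{\n,k-1}\,g_{\n,k-1}}{Q_{\n,k-1}Q_{\n,k+1}}.
\end{equation}
For $k\ge1$, $g_{\n,k}$ is the Cauchy transform of a probability measure on $\Delta_k$. Hence $g_{\n,k}$ and $1/g_{\n,k}$ are bounded on compact subsets of $\C\setminus\Delta_k$, uniformly in $\n$.

Let $x_i$ and $x_i'$ be the zeros of $Q_{\n,k}$ and $Q_{\n_l,k}$ in increasing order, and suppose that all of them lie in an interval of length $L$. By (iii), $\sum_{i\le N_{\n,k}}|x_i-x_i'|\le L$. Therefore
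\begin{equation}\label{interlace}
\Biggl|\prod_{i\le N_{\n,k}}\frac{z-x_i'}{z-x_i}-1\Biggr|\le\exp\Bigl(\frac{L}{\min_i|z-x_i|}\Bigr)-1,
\end{equation}
and the same is true with $x_i$ and $x_i'$ interchanged. The quotient $Q_{\n_l,k}/Q_{\n,k}$ equals this product if $k>l$, and has one more linear factor if $k\le l$. In particular, this quotient and its reciprocal are uniformly bounded on compact subsets of $\C\setminus\Delta_k$.

For later use we fix, for each $k$, the interior $\Omega_k$ of an ellipse with foci at the endpoints of $\Delta_k$, so thin that $\overline{\Omega}_k$ does not meet $\Delta_{k-1}\cup\Delta_{k+1}$.

\section{{\large Varying measures with an analytic external field}}

In this section $\sigma$ is a finite positive measure with $\supp\sigma=\wD\cup e$, where $\wD$ and $e$ are as in the definition of Denisov type and $\sigma'>0$ a.e. on $\wD$. Let $\Delta\supset\supp\sigma$ be a compact interval and $\Omega$ the interior of an ellipse with foci at its endpoints. We are given integers $N=N(n)\to\infty$ and functions $w_n$, holomorphic and without zeros in $\Omega$ and positive on $\Delta$, such that
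\begin{equation}\label{field}
\lim_{n\to\infty}-\frac1N\log w_n(z)=V(z),\qquad\K\subset\Omega .
\end{equation}
The logarithm is real on $\Delta$. No rate of convergence is assumed.

Let $d\mu_n=w_n\,d\sigma$, and let $p_{n,j}$ be its orthonormal polynomials, with positive leading coefficients. We write
\[
p_n=p_{n,N},\qquad q_n=a_n\,p_{n,N-1},\qquad a_n=\int x\,p_{n,N}\,p_{n,N-1}\,d\mu_n\in(0,|\Delta|\,].
\]

Let $\lambda$ be the equilibrium measure of $\wD$ in the field $V$ (see \cite[Chapter I]{ST}). It is the only probability measure on $\wD$ for which, with some constant $F$,
\[
W:=2U^\lambda+V-F=0\ \text{ on }E:=\supp\lambda,\qquad W\ge0\ \text{ on }\wD .
\]
Since $V$ is analytic, a theorem of Deift, Kriecherbauer and McLaughlin \cite[Theorems 1.34 and 1.38]{DKM} applies. It says that $H=(\widehat\lambda-V'/2)^2$ is meromorphic in $\Omega$, with at most simple poles at the endpoints of $\wD$ and no others, and that
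\[
d\lambda(x)=\frac1\pi\sqrt{\max(-H(x),0)}\,dx .
\]
Thus $E$ is a finite union of nondegenerate intervals, $U^\lambda$ is continuous in $\C$, and the density of $\lambda$ is positive and analytic at all but finitely many points of $E$. On $\Delta\setminus E$ we have $(W')^2=4H$, so $W$ has finitely many zeros there. Consequently,
\[
E^*=\{x\in\supp\sigma:\ W(x)=0\}
\]
differs from $E$ by a finite set. These remarks apply in particular to each component of (\ref{vector}).

The letter $K$ will stand for a closed subinterval of $\Delta$ which is a neighborhood of $\wD$ relative to $\Delta$. The set $e\setminus K$ is finite, and we put $Z_K(x)=\prod_{t\in e\setminus K}(x-t)$.

The first assertion of the following lemma is essentially due to Gonchar and Rakhmanov \cite{GR}.

\begin{lem}\label{local}
The normalized zero counting measures of $p_n$ converge weakly to $\lambda$. Every weak limit of $p_n^2\,d\mu_n$ or of $q_n^2\,d\mu_n$ is supported on $E^*$. If $t\in e$ and $W(t)<0$, the distance from $t$ to the set of zeros of $p_n$ tends to $0$.
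\end{lem}

\begin{proof}
Let $P_n$ be monic polynomials of degree $N+\mathcal O(1)$, with zeros in $\Delta$ and limiting zero distribution $\lambda$. The principle of descent \cite[Theorem I.6.8]{ST} and the continuity of $U^\lambda$ give
\begin{equation}\label{descent}
P_n^2w_n\le e^{-N(W+F+o(1))}\quad\text{uniformly on }\Delta,
\end{equation}
with equality at each point that stays away from the zeros.

Given $\eta>0$, choose $K$ so that $W\ge-\eta$ on $K$. Let $M_n$ be the squared norm in $L^2(\mu_n)$ of the monic multiple $\pi_n$ of $p_n$. Comparing $\pi_n$ with a polynomial $Z_KP_n$ of degree $N$, and then letting $\eta\to0$, we get
\begin{equation}\label{upper}
\limsup N^{-1}\log M_n\le-F .
\end{equation}

Let $\nu$ be the limiting zero distribution of $\pi_n$ along some subsequence. Each gap of $\supp\sigma$ contains at most one zero, so $\nu$ is supported on $\wD$. The map $t\mapsto\log|\cdot-t|$ is continuous from $\Delta$ to $L^1(\wD,dx)$. Hence $N^{-1}\log(\pi_n^2w_n)\to-2U^\nu-V$ in that space, and so in measure. As $\sigma'>0$ a.e., along the subsequence
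\begin{equation}\label{lower}
\liminf N^{-1}\log M_n\ge-\operatorname*{ess\,inf}_{\wD}\,(2U^\nu+V).
\end{equation}
By (\ref{upper}), $2U^\nu+V\ge F$ a.e. on $\wD$. Since $\lambda$ is absolutely continuous, $U^\nu\ge U^\lambda$ holds $\lambda$-a.e., and then everywhere by the principle of domination \cite[Theorem II.3.2]{ST}. The difference $U^\nu-U^\lambda$ is harmonic in $\overline\C\setminus\wD$ and vanishes at $\infty$, so it vanishes identically there and $\nu=\lambda$. Now (\ref{upper}) and (\ref{lower}) give $N^{-1}\log M_n\to-F$.

Applying (\ref{descent}) to $\pi_n$, we find $p_n^2w_n\le e^{-N(W+o(1))}$ on $\Delta$. Thus no limit of $p_n^2d\mu_n$ has mass where $W>0$.

A point $t\in\supp\sigma$ with $W(t)<0$ belongs to $e$ and is isolated. Take $\eta<-W(t)$ and $K$ as above. Let $Y_n=Z_KP_n/(x-t)$ have degree $N-2$, with the zeros of $P_n$ in $\wD$. By (\ref{descent}),
\[
\delta_n:=\frac{\int_{x\ne t}Y_n^2\,d\mu_n}{Y_n^2(t)\,\mu_n(\{t\})}\longrightarrow0 .
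\]
From $\int p_nY_n\,d\mu_n=0$ and the Cauchy--Schwarz inequality, $p_n^2(t)\mu_n(\{t\})\le\delta_n$. This proves the second assertion for $p_n$. It follows for $q_n$ because (\ref{field}) also holds with $N-1$ in place of $N$.

Finally, if $x_j$ are the zeros of $p_n$, Gauss quadrature gives
\[
\min_j(x_j-t)^2\le\frac{\int(x-t)^2Y_n^2\,d\mu_n}{\int Y_n^2\,d\mu_n}\le|\Delta|^2\delta_n .\qedhere
\]
\end{proof}

Next we need a result on weighted approximation, of the kind studied by Totik \cite{Tot}. We give a direct proof which allows for the mass points and for the error in (\ref{field}).

\begin{lem}\label{approx}
Let $y$ be an interior point of $E$ at which the density of $\lambda$ is positive. There is an open interval $I_y\subset E$ containing $y$ with the following property. For each continuous $f\ge0$ with compact support in $I_y$, there are polynomials $T_n$, nonnegative on $\R$ and of degree at most $2N-2$, such that $T_nw_n\to f$ uniformly on $\supp\sigma$.
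\end{lem}

\begin{proof}
Choose $\delta>0$ so that the density of $\lambda$ is positive and analytic on $[y-\delta,y+\delta]$. Let $\omega$ be the semicircle probability distribution on this interval. Its potential equals a constant minus $(x-y)^2/\delta^2$ there, and is a strictly decreasing function of $|x-y|$ on $\R$. Take $\varepsilon\in(0,1)$ with $\lambda^\circ=\lambda-\varepsilon\omega\ge0$, and set
\[
\varphi_0=-2U^{\lambda^\circ}-V=2\varepsilon U^\omega-W-F .
\]
On $J=[y-\delta/2,y+\delta/2]$ this is a concave parabola with vertex at $y$, and $\varphi_0<\varphi_0(y)$ on $\wD\setminus\{y\}$. So we can fix $K$ and $c>0$ such that $\varphi_0\le\varphi_0(y)-2c$ on $K\setminus J$.

Fix a closed ellipse $\Omega'\subset\Omega$ with the same foci as $\Omega$. By Bernstein's estimate there is $\rho>1$ such that the Chebyshev sum of order $j$ of a function holomorphic on $\Omega'$ approximates it on $\Delta$ within $C\rho^{-j}$ times its maximum modulus on $\Omega'$. Put $\eta=(\varepsilon/8)\log\rho$. If $h$ is holomorphic on $\Omega'$ and $|h|\le\eta N$ there, then the Chebyshev sum $S[h]$ of $e^h$ of order $\lfloor\varepsilon N/2\rfloor$ satisfies
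\begin{equation}\label{bernstein}
|S[h]\,e^{-h}-1|\le C'e^{2\eta N}\rho^{-\varepsilon N/2}=C'\rho^{-\varepsilon N/4}\quad\text{on }\Delta .
\end{equation}

As $b\downarrow0$, the functions
\[
\int\log\bigl((x-t)^2+b^2\bigr)\,d\lambda^\circ(t)=-2U^{\lambda^\circ}(x+ib)
\]
tend to $-2U^{\lambda^\circ}(x)$ uniformly on $K$. They also converge in $C^2(J)$, because $\lambda^\circ$ is the sum of a measure with smooth compactly supported density and a measure supported away from $J$. For fixed $b$, we may approximate $\lambda^\circ$ weakly by $k$ equal point masses. Hence $\varphi_0$ can be approximated, both in $C(K)$ and in $C^2(J)$, by functions
\[
\varphi=\frac{1-\varepsilon}{k}\log\Pi-V,\qquad\Pi(x)=\prod_{j=1}^k\bigl((x-t_j)^2+b^2\bigr).
\]
Since $\varphi_0'(y)=0$, we can fix such a $\varphi$, with $\varphi''<0$ on $J$, and an open interval $I_y\subset J$ around $y$, so that for $s\in I_y$
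\[
|\varphi'(s)|\operatorname{diam}\Omega'\le\min(\eta,c/2),\qquad\varphi(s)-\varphi(x)\ge c\quad(x\in K\setminus J).
\]
Then, for some $c_1>0$,
\begin{equation}\label{gauss}
\Phi(x,s):=\varphi(s)+\varphi'(s)(x-s)-\varphi(x)\ge c_1(x-s)^2,\qquad x\in K,\ s\in I_y .
\end{equation}

Let $j_n=\lfloor(1-\varepsilon)N/k\rfloor$ and $M=kj_n/(1-\varepsilon)=N+\mathcal O(1)$, so that $e^{M\varphi}=\Pi^{j_n}e^{-MV}$. Define
\[
h_{n,s}(z)=-\tfrac12\bigl(MV(z)+\log w_n(z)+M\varphi'(s)(z-s)\bigr).
\]
By (\ref{field}), for large $n$ we have $|h_{n,s}|\le\eta N$ on $\Omega'$ for all $s\in I_y$. Set
\[
T_n(x)=Z_K^2(x)\,\Pi^{j_n}(x)\int_{I_y}\frac{f(s)}{Z_K^2(s)}\sqrt{\frac{M|\varphi''(s)|}{2\pi}}\;e^{-M\varphi(s)}\,S[h_{n,s}]^2(x)\,ds .
\]
This polynomial is nonnegative on $\R$. Its degree is at most $(2-\varepsilon)N+2\deg Z_K$, which does not exceed $2N-2$ for large $n$. On $e\setminus K$ both $T_n$ and $f$ vanish. By (\ref{bernstein}), uniformly on $K$,
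\[
T_n(x)w_n(x)=(1+o(1))\,Z_K^2(x)\int_{I_y}\frac{f(s)}{Z_K^2(s)}\sqrt{\frac{M|\varphi''(s)|}{2\pi}}\;e^{-M\Phi(x,s)}\,ds .
\]
Let $x_n\to x$ in $K$, and substitute $s=x_n+t/\sqrt M$. By (\ref{gauss}) the new integrand is dominated by a multiple of $e^{-c_1t^2}$. If $x\in I_y$, then $M\Phi(x_n,s)\to|\varphi''(x)|t^2/2$. Otherwise the integrand tends to $0$. In both cases $T_n(x_n)w_n(x_n)\to f(x)$, which proves uniform convergence on $K$.
\end{proof}

Write $\mathcal C(h)(z)=\int h(x)(z-x)^{-1}d\sigma(x)$, and put $\psi_n=\mathcal C(w_np_n)$ and $\chi_n=\mathcal C(w_nq_n)$. Integrating the Christoffel--Darboux formula gives
\begin{equation}\label{wronski}
p_n\chi_n-q_n\psi_n=1 .
\end{equation}
In $\C\setminus\Delta$ define
\begin{equation}\label{guv}
g_n=p_n\psi_n,\qquad u_n=\frac{q_n}{p_n},\qquad v_n=\frac{\chi_n}{\psi_n}=u_n+\frac1{g_n}.
\end{equation}
By orthogonality, $g_n$, $u_ng_n$, and $u_nv_ng_n$ are the Cauchy transforms of $p_n^2d\mu_n$, $p_nq_nd\mu_n$, and $q_n^2d\mu_n$, respectively.

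We recall two classical facts. The function $u_n$ is the Cauchy transform of a positive measure on $\Delta$ of mass $a_n^2$. The function $v_n$, which is a tail of the continued fraction of $\widehat\mu_n$, equals $z$ minus a real constant minus the Cauchy transform of a positive measure. Thus $-u_n$ and $v_n$ have nonnegative imaginary part in the upper half plane. The three sequences in (\ref{guv}) are locally bounded in $\C\setminus\Delta$.

The key to the next theorem is identity (\ref{reflect}) below. For a fixed measure this is the reflectionless property found by Remling \cite{Rem}. We obtain it for varying measures by combining Lemma \ref{approx} with a Cauchy--Schwarz argument in the spirit of \cite{Rak3}. The passage from (\ref{reflect}) to an algebraic function follows the theory of finite gap Jacobi matrices \cite[Chapter 8]{Tes}.

\begin{theo}\label{varying}
Let $g,u,v$ be the limits of $g_n,u_n,v_n$ in $\C\setminus\Delta$ along some subsequence. Then $u$ and $v$ are the two branches of a meromorphic function on the surface made of two copies of $\overline\C\setminus E$ joined crosswise along $E$. The number of its poles over $\C$, counted with multiplicity, is at most the number of gaps of $E^*$. If $E^*=[\alpha,\beta]$, then $g(z)=((z-\alpha)(z-\beta))^{-1/2}$.
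\end{theo}

\begin{proof}
{\em Step 1.} Fix $\zeta$ with $\im\zeta>0$, and put $D_n=\zeta p_n-q_n$ and $D_n^*=\overline\zeta p_n-q_n$. We use an identity of Bernstein--Szeg\H{o} type, known in spectral theory as Carmona's formula:
\begin{equation}\label{carmona}
\frac{\im\zeta}{\pi}\int_\R\frac{T(x)}{|D_n(x)|^2}\,dx=\int T\,d\mu_n,\qquad\deg T\le2N-2 .
\end{equation}
To check it, note that the zeros of $D_n=p_n(\zeta-u_n)$ lie in the open lower half plane, those of $D_n^*$ lie in the upper one, and
\[
\frac{T\,\im\zeta}{D_nD_n^*}=\frac{T}{2i\,p_nD_n^*}-\frac{T}{2i\,p_nD_n}.
\]
Both terms are $\mathcal O(z^{-2})$. Integrate over a line slightly above $\R$. The second term contributes $0$. The first gives $\pi\sum_jT(x_j)/(p_n'(x_j)q_n(x_j))$, summed over the zeros of $p_n$, and this is $\pi\int Td\mu_n$ by Gauss quadrature.

\smallskip
{\em Step 2.} Along our subsequence the measures $|D_n|^2d\mu_n$ have bounded masses and convergent Cauchy transforms. They therefore converge weakly to a measure $\nu_\zeta$, with
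\begin{equation}\label{nuzeta}
\widehat\nu_\zeta=|\zeta|^2g-(\zeta+\overline\zeta)ug+uvg=g\,(u-\zeta)(u-\overline\zeta)+u .
\end{equation}
Let $I$ be a closed subinterval of one of the intervals $I_y$. Let $\phi\ge0$ be continuous with compact support in $I_y$, and take $T_n$ from Lemma \ref{approx} for $f=\phi^2$. By the Cauchy--Schwarz inequality and (\ref{carmona}),
\[
\Bigl(\int_I\sqrt{T_nw_n\sigma'}\,dx\Bigr)^2\le\int_I\frac{T_n\,dx}{|D_n|^2}\int_I|D_n|^2w_n\sigma'\,dx
\le\frac\pi{\im\zeta}\int T_nw_n\,d\sigma\int_I|D_n|^2d\mu_n .
\]
In the limit,
\[
\Bigl(\int_I\phi\sqrt{\sigma'}\,dx\Bigr)^2\le\frac\pi{\im\zeta}\,\nu_\zeta(I)\int\phi^2d\sigma .
\]
Remove from $I$ a set of Lebesgue measure zero which carries the singular part of $\sigma|_I$ and outside of which $0<\sigma'<\infty$. Let $\phi_0=1/\sqrt{\sigma'}$ on what remains, and $\phi_0=0$ elsewhere. Then $\int\phi_0^2d\sigma=|I|$, and the integral on the left is $\int\phi\phi_0\,d\sigma$. Letting $\phi\to\phi_0$ in $L^2(\sigma)$, we get $\pi\nu_\zeta(I)\ge|I|\im\zeta$. The intervals $I_y$ cover all of $E$ but a finite set, so
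\begin{equation}\label{density}
-\im\widehat\nu_\zeta(x+i0)=\pi\nu_\zeta'(x)\ge\im\zeta\qquad\text{a.e. on }E .
\end{equation}

\smallskip
{\em Step 3.} For almost every $x\in E$, the boundary values of $g,u,v$ from above are finite, $g\ne0$, and (\ref{density}) holds for a countable dense set of $\zeta$. By (\ref{nuzeta}) and continuity, it then holds for all $\zeta$ in the upper half plane. Fix such an $x$, and denote the boundary values by $g,u,v$. Note that $\im u\le0$. With $\zeta=\overline u+t$, the inequality reads
\[
\im\bigl[\,\overline t\,(1+2ig\im u)\bigr]-|t|^2\im g\ge0\qquad\text{whenever }\im t>\im u .
\]
If $\im u=0$, this fails for small $t$ on the positive imaginary axis. So $\im u<0$, and all small complex $t$ are allowed. The linear term must then vanish, that is, $1/g=-2i\im u$. Since $v=u+1/g$, we conclude that
\begin{equation}\label{reflect}
v(x+i0)=\overline{u(x+i0)},\qquad\arg g(x+i0)=-\frac\pi2,\qquad\text{a.e. on }E .
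\end{equation}

\smallskip
{\em Step 4.} The function $g$ is the Cauchy transform of a probability measure. By (\ref{reflect}) and Lemma \ref{local}, its support $E'$ satisfies $E\subset E'\subset E^*$. Let $[\alpha_i,\beta_i]$, $i=0,\ldots,d'$, be the components of $E'$, some of which may be points. In the $i$th gap of $E'$ the function $g$ decreases. So there is a point $y_i$ in the closure of the gap such that, within the gap, $g>0$ to the left of $y_i$ and $g<0$ to its right. We claim that
\begin{equation}\label{product}
g(z)=\frac{\prod_{i=1}^{d'}(z-y_i)}{\prod_{i=0}^{d'}\sqrt{(z-\alpha_i)(z-\beta_i)}} .
\end{equation}
Indeed, the arguments of the two sides are bounded harmonic functions in the upper half plane with the same boundary values a.e., and both sides behave like $1/z$ at infinity. This gives the last assertion of the theorem. Since $g$ has a pole at each isolated point of $E'$, no $y_i$ is such a point. In particular, the $y_i$ are distinct.

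By (\ref{product}), the measure in the Nevanlinna representation of $1/g$ consists of an absolutely continuous part on $E$ and of masses at those $y_i$ which are not in $E$. As $1/g=v+(-u)$, it is the sum of the positive measures which represent $v$ and $-u$. These two measures are therefore of the same form, and by (\ref{reflect}) they have the same density. Hence $u+v$ is rational, and its finite poles are simple and lie among the $y_i\notin E$. Since $1/g$ changes sign across $E$, the formulas
\[
u=\frac{u+v}2-\frac1{2g},\qquad v=\frac{u+v}2+\frac1{2g}
\]
show that $u$ and $v$ form one meromorphic function on the two-sheeted surface.

Its finite poles lie over the points $y_i$. If $y_i\in E$, there is one simple pole, at the branch point. If $y_i\notin E$, each of $u$ and $v$ has at most a simple pole there. If both do, then $uvg$ has a pole at $y_i$. But $uvg$ is holomorphic off $E^*$ by Lemma \ref{local}, so in that case $y_i\in E^*\setminus E'$. The number of poles is thus at most $d'+\#(E^*\setminus E')$, which is the number of gaps of $E^*$.
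\end{proof}

\section{{\large Supports of the vector equilibrium measure}}

Put $\nu_k=\lambda_{k-1}+\lambda_{k+1}$ and $c_k=|\nu_k|-2P_k$, where $|\nu|$ is the mass of $\nu$. Then
\[
c_1<0,\qquad c_k=\theta_{k-1}-\theta_k\quad(2\le k\le r).
\]
Let $I\subset\wD_k$ be a closed interval, $\omega_I$ its arcsine distribution, $\gr_I$ the Green function of $\overline\C\setminus I$, and $\Bal_I$ the balayage onto $I$. If $E_k=I$, then (\ref{vector}) and the standard properties of balayage \cite[Section II.4]{ST} give
\begin{equation}\label{balayage}
2\lambda_k=\Bal_I\nu_k-c_k\omega_I,\qquad W_k=c_k\,\gr_I(\cdot,\infty)-\int\gr_I(\cdot,t)\,d\nu_k(t).
\end{equation}
Conversely, suppose that $I=\wD_k$ and $\Bal_I\nu_k-c_k\omega_I\ge0$. Then half of this measure satisfies the $k$th equilibrium condition, and (\ref{balayage}) holds by uniqueness. Since $c_1<0$, we obtain for every $\theta$
\begin{equation}\label{first}
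E_1^*=E_1=\wD_1,\qquad W_1<0\ \text{ on }\Delta_1\setminus\wD_1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{geometry}]
By (\ref{first}), only the indices $k\ge2$ need attention.

(a) Let $I=\wD_k$. There is $\kappa\in(0,1]$, which we take independent of $k$, such that
\[
\gr_I(z,t)\ge\kappa\,\gr_I(z,\infty),\qquad z\in\overline\Omega_k,\quad t\in\wD_{k-1}.
\]
This holds on $\partial\Omega_k$ by compactness, and inside by the maximum principle. Taking normal derivatives on $I$, we also get $\Bal_I\delta_t\ge\kappa\omega_I$.

Put $\varepsilon_0=\kappa/(2m)$. If $\theta_1-\theta_m<\varepsilon_0$, then $\theta_m>1/(2m)$ and $c_k<\varepsilon_0<\kappa P_{k-1}$. Hence (\ref{balayage}) holds, $\lambda_k$ dominates a positive multiple of $\omega_I$, and $W_k<0$ on $\Delta_k\setminus\wD_k$.

\smallskip
(b) We use a convexity argument like that of \cite[Theorem IV.1.10]{ST}. Let $\wD_k=[a,b]$ and suppose, by symmetry, that $\supp\nu_k$ lies to the left of $a$. On $(a,b)\setminus E_k$,
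\[
\bigl((x-a)W_k'(x)\bigr)'=2\int\frac{t-a}{(x-t)^2}\,d\lambda_k(t)+\int\frac{a-t}{(x-t)^2}\,d\nu_k(t)>0 .
\]
So $W_k$ is a convex function of $\log(x-a)$ on each component of this set.

Suppose that the zeros of $W_k$ in $[a,b]$ do not form an interval containing $a$. Then there is $(\alpha,\beta)\subset[a,b]$ on which $W_k>0$, with $W_k(\beta)=0$, and with either $\alpha=a$ or $W_k(\alpha)=0$. If $\alpha>a$, this contradicts convexity. If $\alpha=a$, it contradicts the fact that a bounded convex function on a left half line is nondecreasing. Thus $E_k^*\cap\wD_k$ is an interval. It differs from the closed set $E_k$ by finitely many points, so it equals $E_k$. If $e_k=\emptyset$, then $\supp\sigma_k^\tau=\wD_k$ and $E_k^*=E_k$.

\smallskip
(c) We argue by monotonicity in the masses, as was done for a scalar problem in \cite{KM}. Problem (\ref{vector}) is homogeneous, so we may drop the normalization of $\theta$. The segment, without its endpoints, is then contained in a family $\theta+t{\bf 1}$, $t>0$, with $\theta_m=0$. Along this family $r=m$, the constant $c_1$ decreases, and $c_2,\ldots,c_m$ do not change.

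We start with a comparison for a fixed $k\ge2$. Let $\nu\le\widetilde\nu$ be different positive measures on $\wD_{k-1}\cup\wD_{k+1}$ (with $\wD_{m+1}=\emptyset$), and let $|\nu|>c_k$. Let $\lambda$ be the measure on $\wD_k$ of mass $(|\nu|-c_k)/2$ for which $W=2U^\lambda-U^\nu-F$ vanishes on $\supp\lambda$ and is nonnegative on $\wD_k$. Define $\widetilde\lambda$ and $\widetilde W$ in the same way from $\widetilde\nu$. The function
\[
W-\widetilde W=2U^\lambda-2U^{\widetilde\lambda}+U^{\widetilde\nu-\nu}+\text{const}
\]
has total charge zero. It is superharmonic and not constant in $\overline\C\setminus\supp\widetilde\lambda$, and it is nonnegative on $\supp\widetilde\lambda$. Hence
\begin{equation}\label{compare}
W>\widetilde W\ \text{ on }\Delta_k\setminus\supp\widetilde\lambda,\qquad\{x\in\wD_k:W(x)=0\}\subset\supp\widetilde\lambda .
\end{equation}
Thus $W-\widetilde W$ is nonnegative in the plane and vanishes on $\supp\lambda$. At almost every point of $\supp\lambda$, its normal derivative is $2\pi$ times the density of $\widetilde\lambda-\lambda$. It follows that $\lambda\le\widetilde\lambda$.

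Now let $t<t'$, and let $b_k$ be the mass of $(\lambda_k(t)-\lambda_k(t'))^+$. Following an idea of Crandall and Tartar \cite{CT}, we apply the comparison to
\[
\widetilde\nu=\nu_k(t')+(\nu_k(t)-\nu_k(t'))^+,
\]
which dominates both $\nu_k(t)$ and $\nu_k(t')$. The corresponding $\widetilde\lambda$ dominates both $\lambda_k(t)$ and $\lambda_k(t')$, so
\[
b_k\le|\widetilde\lambda|-|\lambda_k(t')|\le\tfrac12(b_{k-1}+b_{k+1}).
\]
For $k=1$, the inequality $b_1\le b_2/2$ follows from (\ref{balayage}). Since $b_0=b_{m+1}=0$, all the $b_k$ vanish. Hence each $\lambda_k$ increases with $t$, and for $k\ge2$ relations (\ref{compare}) hold with $W=W_k(\cdot\,;t)$ and $\widetilde W=W_k(\cdot\,;t')$.

Call $t$ exceptional if all the $E_i(t)$ are intervals but there is a point $x\in E_k^*(t)\setminus E_k(t)$ for some $k$. By (\ref{compare}), each of the countably many points of $\supp\sigma_k^\tau\setminus\wD_k$ can serve as $x$ for at most one $t$.

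Suppose instead that $x\in\wD_k$. Choose $x'$ between $x$ and $E_k(t)$ with $W_k(x';t)>0$. As $t'\downarrow t$, the measures $\lambda_i(t')$ decrease to $\lambda_i(t)$, and their potentials converge pointwise by dominated convergence. Evaluating at a point of $E_k(t)$ shows that the constants $F_k$ converge too. So $W_k(x';t')>0$ for $t'$ in some interval $(t,t+\delta)$. For these $t'$ the set $E_k(t')$ contains $x$ and $E_k(t)$ but not $x'$, and $t'$ is not exceptional. The intervals $(t,t+\delta)$ obtained in this way are pairwise disjoint, so there are countably many of them.

\smallskip
(d) Here $|\lambda_1|=1$ and $|\lambda_3|=c_2=1/4$. Suppose that $E_2=I=[\alpha,\beta]$. Let $\phi$ map $\overline\C\setminus I$ conformally onto the exterior of the unit disk, with $\phi(\infty)=\infty$ and $\phi'(\infty)>0$. For $\beta<x<t$,
\[
\gr_I(x,t)=\log\frac{\phi(x)\phi(t)-1}{\phi(t)-\phi(x)}>\log\phi(x)=\gr_I(x,\infty).
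\]
If $\beta<1$, then (\ref{balayage}) gives $W_2(1)<0$, contrary to (\ref{vector}). So $\beta=1$, and in the same way $\alpha=-1$. By (\ref{balayage}), the density of $2\lambda_2$ at the origin is then
\[
\frac1\pi\Bigl(\int\sqrt{1-t^{-2}}\,d\nu_2(t)-\frac14\Bigr).
\]
This number is negative, because $|\nu_2|=5/4$ and $t^2<25/24$ on $\supp\nu_2$. We have reached a contradiction.
\end{proof}

\section{{\large Proof of main results}}

By Lemma \ref{reduction}, we may replace $\sigma_k$ by $\sigma_k^\tau$ and $l$ by $\tau^{-1}(l)$. Until the proof of Theorem \ref{main} is complete, $\tau$ is therefore the identity and $\Lambda$ is a sequence of distinct decreasing multi-indices with $\n/|\n|\to\theta$. We keep the original intervals $\Delta_k$, which contain the new supports. If $r<m$, we assume that $\Delta_{r+1}=\wD_{r+1}$.

\begin{lem}\label{zeros}
\begin{itemize}
\item[(i)] Let $1\le k\le r$. The hypotheses of Section $3$ hold along $\Lambda$ for $\sigma=\sigma_k$, $\Omega=\Omega_k$, $N=N_{\n,k}$, and $w_n=\pm w_{\n,k}/\gamma_{\n,k-1}$, with the sign that makes $w_n$ positive on $\Delta_k$. Moreover, $\lambda=\lambda_k/P_k$ and $W=W_k/P_k$.
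\item[(ii)] If $r<m$, all the zeros of $Q_{\n,r+1}$ tend to $\xi$, uniformly.
\item[(iii)] Each compact subset of $\C\setminus\supp\sigma_1$ is free of zeros of $Q_\n$ for large $|\n|$.
\end{itemize}
\end{lem}

\begin{proof}
(i) This is the usual argument for logarithmic asymptotics \cite{GRS}. Take any subsequence along which the zero counting measure of each $Q_{\n,k}$, divided by $|\n|$, converges to a measure $\widetilde\lambda_k$. Its mass is $P_k$, so it vanishes for $k>r$; we also put $\widetilde\lambda_0=0$. By (\ref{factor}) and the bounds on $g_{\n,k-1}$, condition (\ref{field}) holds for $k\le r$, with
\[
V=-\bigl(U^{\widetilde\lambda_{k-1}}+U^{\widetilde\lambda_{k+1}}\bigr)/P_k\quad\text{on }\Delta_k .
\]
By Lemmas \ref{algebra}(ii) and \ref{local}, $\widetilde\lambda_k/P_k$ is the equilibrium measure of $\wD_k$ in this field. So $(\widetilde\lambda_1,\ldots,\widetilde\lambda_r)$ solves (\ref{vector}), and $\widetilde\lambda_k=\lambda_k$ whatever the subsequence.

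(ii) Let $w=|w_{\n,r+1}/\gamma_{\n,r}|$. By (\ref{factor}), $|\n|^{-1}\log w\to U^{\lambda_r}$ uniformly on $\Delta_{r+1}$. On that interval $U^{\lambda_r}$ attains its maximum only at $\xi$. Given $\delta>0$, choose an interval $J\subset\Delta_{r+1}$ so close to $\xi$ that
\[
\min_JU^{\lambda_r}>\sup\{U^{\lambda_r}(x):\ x\in\Delta_{r+1},\ |x-\xi|\ge\delta\}.
\]
On a subset of $J$ of positive measure, $\sigma_{r+1}'$ is bounded away from zero. The Remez inequality then gives, for all real polynomials $P$,
\[
\max_{\Delta_{r+1}}P^2\le C^{1+\deg P}\int_JP^2d\sigma_{r+1}.
\]
If $\deg P<N_{\n,r+1}=o(|\n|)$, it follows that the proportion of the mass of $P^2w\,d\sigma_{r+1}$ lying in $|x-\xi|\ge\delta$ tends to $0$, uniformly in $P\not\equiv0$. By orthogonality, any zero $x_0$ of $Q_{\n,r+1}$ is the barycenter of this measure for $P=Q_{\n,r+1}/(x-x_0)$. This proves (ii).

(iii) Let $c\notin\supp\sigma_1$ lie to the right of $\wD_1$, and let $j$ be the number of points of $e_1$ in $(c,\infty)$. The polynomial $Q_\n=Q_{\n,1}$ is orthogonal with respect to a measure of constant sign with support $\supp\sigma_1$. So there is a point of the support between any two of its zeros, and another beyond the largest one. Hence it has at most $j$ zeros in $[c,\infty)$. By (\ref{first}) and Lemma \ref{local}, each of the $j$ mass points attracts a zero, and no other zeros are left. The same argument applies to the left of $\wD_1$.
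\end{proof}

The next lemma takes the place of the boundary value problem used in \cite{ALR} and \cite{LL}. We allow several steps in the $l$th component. The proof of divergence rests on the fact that the number of additional poles does not grow with the number of steps.

\begin{lem}\label{glue}
Fix $j\ge1$, and let $\n'$ be obtained by adding $j$ to the $l$th component of $\n$. Suppose that $\n'$ is decreasing for all $\n\in\Lambda$. Then there are a subsequence $\Lambda'\subset\Lambda$ and a meromorphic function $f$ on $\mathcal R_\theta$ such that
\[
\lim_{\n\in\Lambda'}\frac{\Psi_{\n',k}}{\Psi_{\n,k}}=f_k,\qquad\K\subset\C\setminus(\Delta_k\cup\Delta_{k+1}),\quad k=0,\ldots,r.
\]
Moreover, $f_0(z)=z^j+\mathcal O(z^{j-1})$ at infinity, $f({\bf z}_l)=0$, and $f$ has at most $d$ poles other than $\infty^{(0)}$, counted with multiplicity.
\end{lem}

\begin{proof}
By (\ref{factor}),
\begin{equation}\label{fnk}
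f_{\n,k}:=\frac{\Psi_{\n',k}}{\Psi_{\n,k}}=\frac{\gamma_{\n',k}}{\gamma_{\n,k}}\,\frac{g_{\n',k}}{g_{\n,k}}\,\frac{Q_{\n,k}}{Q_{\n',k}}\,\frac{Q_{\n',k+1}}{Q_{\n,k+1}} .
\end{equation}
The multi-indices between $\n$ and $\n'$ are decreasing. By Section 2, the quotients $Q_{\n',k}/Q_{\n,k}$ and $g_{\n',k}/g_{\n,k}$, and their reciprocals, are locally bounded in $\C\setminus\Delta_k$.

We show by induction that $\gamma_{\n',k}/\gamma_{\n,k}$ is bounded. This is clear for $k=0$. If it holds for $k-1$, then $|w_{\n',k}|\le C|w_{\n,k}|$ on $\Delta_k$ by (\ref{factor}). With $i=N_{\n',k}-N_{\n,k}\in\{0,j\}$, the extremal property of $Q_{\n',k}$ gives
\[
|\gamma_{\n',k}|\le\int x^{2i}Q_{\n,k}^2|w_{\n',k}|\,d\sigma_k\le C'|\gamma_{\n,k}| .
\]

We can now choose $\Lambda'$ so that each factor in (\ref{fnk}) converges, for every $k$, and so do the functions (\ref{guv}) attached to each $k\le r$ by Lemma \ref{zeros}(i). Let $f_k=\lim f_{\n,k}$, which is holomorphic in $\C\setminus(\Delta_k\cup\Delta_{k+1})$. At infinity, $f_{\n,0}=z^j+\mathcal O(z^{j-1})$ and
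\begin{equation}\label{infinity}
f_{\n,k}(z)=\frac{\gamma_{\n',k}}{\gamma_{\n,k}}\,z^{n_k-n_k'}\bigl(1+\mathcal O(1/z)\bigr),\qquad k\ge1 .
\end{equation}
The Laurent coefficients converge. Hence $f_0$ has the stated form, $f_1,\ldots,f_r$ are holomorphic at infinity, and $f_l(\infty)=0$ if $l\le r$.

Fix $k\in\{1,\ldots,r\}$, and use the notation of Section 3 for the data of Lemma \ref{zeros}(i). By Lemma \ref{algebra}(ii),
\[
\Psi_{\n,k-1}=\varkappa_nw_np_n,\qquad\Psi_{\n,k}=\varkappa_n\psi_n,
\]
where $\varkappa_n$ is a constant multiple of $Q_{\n,k+1}$ and has no zeros in $\Omega_k$. The function $X=\Psi_{\n',k-1}$ is holomorphic in $\Omega_k$, and $\mathcal C(X)=\Psi_{\n',k}$. Define
\[
A_n=\frac{X\,\mathcal C(w_nq_n)-w_nq_n\,\mathcal C(X)}{\varkappa_nw_n},\qquad
B_n=\frac{w_np_n\,\mathcal C(X)-X\,\mathcal C(w_np_n)}{\varkappa_nw_n}.
\]
Each numerator has the form
\[
\int\frac{h_1(z)h_2(x)-h_2(z)h_1(x)}{z-x}\,d\sigma_k(x)
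\]
with $h_1,h_2$ holomorphic in $\Omega_k$. Therefore $A_n$ and $B_n$ are holomorphic in all of $\Omega_k$. From (\ref{wronski}) we get, in $\Omega_k\setminus\Delta_k$,
\[
f_{\n,k-1}=A_n+B_nu_n,\qquad f_{\n,k}=A_n+B_nv_n .
\]
Thus $B_n=g_n(f_{\n,k}-f_{\n,k-1})$ and $A_n=f_{\n,k-1}-B_nu_n$ converge along $\Lambda'$ on compact subsets of $\Omega_k\setminus\Delta_k$. By the maximum principle they converge throughout $\Omega_k$, to holomorphic functions $B$ and $A$. Consequently,
\[
f_{k-1}=A+Bu,\qquad f_k=A+Bv\qquad\text{in }\Omega_k\setminus\Delta_k .
\]
By Theorem \ref{varying}, $f_{k-1}$ and $f_k$ extend to a single meromorphic function on the part of $\mathcal R_\theta$ formed by the sheets $k-1$ and $k$ over $\Omega_k$. The number of its poles there is at most the number of gaps of $E_k^*$.

If $r=m$, we have covered all of $\mathcal R_\theta$. If $r<m$, it remains to consider $f_r$ near $\Delta_{r+1}$. For $k=r$, the limits of the first three factors in (\ref{fnk}) are holomorphic there. Apply Lemma \ref{zeros}(ii) to $\n$, to $\n'$, and to the multi-indices between them, and use (\ref{interlace}) with $L\to0$. We find that the last factor tends to $1$ if $l\le r$, and to $(z-\xi)^j$ if $l>r$. So $f_r$ extends holomorphically across $\Delta_{r+1}$, and $f_r(\xi)=0$ if $l>r$.
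\end{proof}

For a function $h\not\equiv0$ meromorphic at infinity, let $\widetilde h$ denote $h$ divided by the leading coefficient of its Laurent expansion there. We can now prove ratio asymptotics for the whole chain of second type functions.

\begin{theo}\label{chain}
Under the assumptions of this section, suppose that $d=0$ and that $\n_l$ is decreasing for all $\n\in\Lambda$. Then
\begin{equation}\label{psiratio}
\lim_{\n\in\Lambda}\frac{\Psi_{\n_l,k}}{\Psi_{\n,k}}=G_k^{(l)},\qquad\K\subset\C\setminus(\Delta_k\cup\Delta_{k+1}),\quad k=0,\ldots,r,
\end{equation}
and, with the product continued analytically,
\begin{equation}\label{qratio}
\lim_{\n\in\Lambda}\frac{Q_{\n_l,k}}{Q_{\n,k}}=\prod_{i=0}^{k-1}\widetilde G_i^{(l)},\qquad\K\subset\C\setminus\Delta_k,\quad k=1,\ldots,r.
\end{equation}
\end{theo}

\begin{proof}
Apply Lemma \ref{glue} with $j=1$ to an arbitrary subsequence of $\Lambda$. Since $d=0$, the function $f-G^{(l)}$ has no poles on $\mathcal R_\theta$, and it vanishes at ${\bf z}_l$. So $f=G^{(l)}$ for every subsequence, which proves (\ref{psiratio}).

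The only zero of $G^{(l)}$ is the simple zero ${\bf z}_l$. By (\ref{infinity}), $\gamma_{\n_l,i}/\gamma_{\n,i}$ therefore tends to the leading coefficient of $G_i^{(l)}$ at infinity. By the last assertion of Theorem \ref{varying}, applied to $\n$ and to $\n_l$, we have $g_{\n_l,i}/g_{\n,i}\to1$ for $i\le r$. Multiplying the identities (\ref{fnk}) for the indices $0,\ldots,k-1$, we obtain (\ref{qratio}) off the real line. Vitali's theorem extends it to $\C\setminus\Delta_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{zeros}(iii) and (\ref{interlace}), on each compact subset of $\C\setminus\supp\sigma_1$ the ratios $Q_{\n_l}/Q_\n$ are holomorphic and uniformly bounded for large $|\n|$. By Vitali's theorem, convergence in $\C\setminus\Delta_1$ implies convergence in $\C\setminus\supp\sigma_1$. Thus (a) follows from (\ref{psiratio}) with $k=0$, and (c) follows from Lemma \ref{glue} with $j=1$.

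To prove (b), let $\Lambda_0$ consist of the multi-indices with components
\[
n_k=\lfloor\theta_ks^2\rfloor+(m-k)s,\qquad s=d+2,\,d+3,\ldots
\]
Consecutive components differ by at least $d+2$. Let $\Lambda$ consist of all multi-indices obtained from these by adding one of the numbers $0,1,\ldots,d$ to the $l$th component. Then $\Lambda$ is of type $(\tau,\theta,l)$.

Suppose that $Q_{\n_l}/Q_\n$ converges along $\Lambda$ in $\C\setminus\Delta_1$. By Lemma \ref{glue} with $j=1$, the limit is the branch $f_0$ of a meromorphic function $f$ on $\mathcal R_\theta$ with a simple pole at $\infty^{(0)}$. Now take $j=d+1$ and $\n\in\Lambda_0$. The quotient $Q_{\n'}/Q_\n$ is a product of $d+1$ ratios corresponding to multi-indices of $\Lambda$, so it tends to $f_0^{d+1}$. By Lemma \ref{glue} and the uniqueness of analytic continuation, $f^{d+1}$ has at most $d$ poles other than $\infty^{(0)}$, counted with multiplicity. But every pole of $f^{d+1}$ has order at least $d+1$. Hence the simple pole at $\infty^{(0)}$ is the only pole of $f$. It follows that $\mathcal R_\theta$ has genus zero, so all the $E_k$ are intervals, contrary to the assumption in (b).
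\end{proof}

\begin{proof}[Proof of Corollary \ref{cone}]
Every subsequence of $\Lambda$ has a further subsequence on which $\tau_\n$ is a fixed permutation $\tau$ and $n_{\tau(k)}/|\n|\to\theta_k$ for all $k$, with $\theta_1-\theta_m<\varepsilon_0$. By Theorem \ref{geometry}(a), $r=m$, $d=0$, and $\mathcal R_\theta$ is the surface glued along the intervals $\wD_k$. This surface does not depend on $\theta$, so the second assertion follows from Theorem \ref{main}(a).

For the first, pass from $\n$ to $\n+{\bf 1}$ by adding $1$ to the components $\tau(1),\ldots,\tau(m)$, in this order, as in \cite{LL}. All the intermediate multi-indices have the permutation $\tau$, so the ratio at the $j$th step tends to $G_0^{(j)}$. The product of these limits depends neither on $\tau$ nor on the subsequence.
\end{proof}

\end{document}
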